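\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[left=25mm,right=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}_{\mathrm m}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FT}{\operatorname{FT}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bu}{\bm{u}}
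\newcommand{\bg}{\bm{\gamma}}
\newcommand{\bn}{\bm{\nu}}
\newcommand{\og}{\overline{\bm{\gamma}}}

\title{Gauss--Manin Connections of Fermat Deformations\\ and a Finite Monomial Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Negishi showed that the nonzero eigenspaces of the primitive de Rham cohomology of a deformed Fermat hypersurface are Fourier transforms of minimal extensions of Kummer modules, and also images of contiguity operators between GKZ systems. We give a short proof, based on the finiteness of the map defined by the monomials of the equation. No holonomic rank is computed. At the level of Dwork cohomology, the isomorphisms extend across the discriminant.
\end{abstract}

\section{Introduction}

The differential equations satisfied by the periods of a smooth projective family are encoded in its Gauss--Manin connection \cite{KO}. For hypersurfaces, some of these equations can be read off from the exponents of the defining polynomial. They form a GKZ system \cite{GKZ}, whose rank is in general too large. For the cubics $\lambda_1X_1^3+\lambda_2X_2^3+\lambda_3X_3^3+\lambda_4X_1X_2X_3=0$, for instance, the GKZ system has rank three and the connection has rank two.

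Negishi \cite{N} determined the exact relation between the two for the family $Y\subset\mathbb{P}^{n-1}\times S$ over $S=\spec\C[\lambda_1,\ldots,\lambda_m]$ with equation
\begin{equation}\label{eq:family}
  F_A=\sum_{j=1}^m\lambda_jX^{\ba_j}=\sum_{i=1}^n\lambda_iX_i^d+\sum_{j=n+1}^m\lambda_jX^{\ba_j}=0,
\end{equation}
where all the monomials have degree $d$. Let $A$ be the matrix with columns $\ba_j$, and choose $T\in\mathrm{GL}_n(\Q)$ with $T(\Z A)=\Z^n$. Let $\phi:\G^n\to\A^m$ be the monomial map with exponent matrix $TA$. Over the smooth locus $U\subset S$ of the family, the primitive cohomology splits into eigenspaces for the diagonal symmetries of $F_A$. They are indexed by classes $\og$ of integer vectors modulo $\Z A$. The main result of \cite[Theorem~3.10 and Proposition~3.8]{N} is that, for $d\geq n$, every nonzero eigenspace satisfies
\begin{align}
  H^{n-2}_{\dR}(Y_U/U)^{\prim}_{\og}
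  &\cong\FT(\phi_{!+}\K_{T\bg-\one})|_U\label{eq:intro1}\\
  &\cong\operatorname{Im}\Bigl(M_A(-\bg-kd\one)\xrightarrow{\cdot(\partial_1\cdots\partial_n)^{2k}}M_A(-\bg+kd\one)\Bigr)\Big|_U\label{eq:intro2}
\end{align}
for $k\gg0$. Here $\K_{\bm\beta}$ is a Kummer module, $M_A(\bm\beta)$ is a GKZ system, and $\one=(1,\ldots,1)$.

The proof in \cite{N} first passes to Dwork cohomology by a theorem of Dimca, Maaref, Sabbah and Saito \cite{DMSS}. Theorems of Schulze--Walther \cite{SW} and Reichelt \cite{R} then lead to a surjection in \eqref{eq:intro1}. Injectivity is the difficult part. It is deduced from a bound on holonomic ranks, which uses the regularity of GKZ systems, Gr\"obner deformations, standard pairs and fake indicial ideals \cite{SST}.

We keep the passage to Dwork cohomology and replace everything after it. Our starting point is that the map
\[
  \psi:\A^n\longrightarrow\A^m,\qquad X\longmapsto(X_1^d,\ldots,X_n^d,X^{\ba_{n+1}},\ldots,X^{\ba_m}),
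\]
is \emph{finite}, and that Dwork cohomology is a direct summand of $\FT(\psi_+\OO_{\A^n})$. By finiteness $\psi_+$ is exact, so $\psi_+\OO_{\A^n}$ embeds in the direct image from the torus, which is a sum of modules $\phi_+\K_{T\bg-\one}$. In particular it has no nonzero submodule supported on the coordinate hyperplanes. By finiteness it is also self-dual, so it has no such quotient. It is therefore the sum of the minimal extensions, which is \eqref{eq:intro1} (Theorem~\ref{thm:main}). The isomorphism \eqref{eq:intro2} then follows by mapping Dwork cohomology \emph{into} a GKZ system (Theorem~\ref{thm:contiguity}).

Apart from \cite{DMSS}, the proof quotes only general facts about $\D$-modules from the textbook \cite{HTT}. It uses no theorem about GKZ systems and no result of \cite{N}. It also gives somewhat more. Dwork cohomology is identified on all of $S$, the hypotheses $d\geq n$ and nonvanishing are dropped, and the bound on $k$ is explicit.

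The mechanism is a classical one. Finite direct images are known to commute with minimal extension (see \cite{BBD} for perverse sheaves). Splitting a direct image under a finite group and taking Fourier transforms of the pieces is familiar from Springer theory \cite{HK} and from exponential sums \cite{K90}. Our contribution is its application to $\psi$. The link between minimal extensions and images of morphisms of GKZ systems is due to Reichelt and Sevenheck \cite{R,RS}. The monomial presentations in Section~3 are standard in Dwork's theory; see \cite{AS}. For the family \eqref{eq:family}, the solutions of the GKZ system that come from periods were described by Asakura and Matsubara-Heo \cite{AM}.

Section~2 collects the facts about $\D$-modules that we need. Section~3 proves \eqref{eq:intro1}. Section~4 proves \eqref{eq:intro2} and returns to the cubic example.

\section{Preliminaries}

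\subsection{Direct images of $\D$-modules}

We work with algebraic left $\D$-modules on smooth complex varieties. On an affine variety we do not distinguish a module from its global sections. We write $f_+$ for the direct image and $\DD$ for duality, and put $f_!=\DD f_+\DD$. The following facts are standard.

\begin{itemize}
\item[(D1)] On holonomic modules, $\DD$ is an exact contravariant involution. It preserves supports, and $\DD\OO\cong\OO$ \cite[\S2.6]{HTT}.
\item[(D2)] The functor $f_+$ preserves holonomicity. If $f$ is proper, then $\DD f_+\cong f_+\DD$ \cite[Theorems~3.2.3 and~2.7.2]{HTT}.
\item[(D3)] Let $f$ be an affine locally closed immersion and $N$ a simple holonomic module. Then $f_!N$ and $f_+N$ lie in degree zero. The minimal extension $f_{!+}N=\operatorname{Im}(f_!N\to f_+N)$ is the unique simple submodule of $f_+N$. It equals $f_+N$ on any open set containing the image of $f$ as a closed subset \cite[Theorems~3.2.16 and~3.4.2]{HTT}.
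\end{itemize}

Let $W=\spec\C[y_1,\ldots,y_m]$ be the affine space dual to $S$, and let $D_m=\C\langle\lambda_j,\partial_j\rangle$ be the Weyl algebra of $S$. The Fourier transform $\FT(N)$ of a $\D_W$-module $N$ is the same vector space, with $\lambda_j$ acting as $-\partial_{y_j}$ and $\partial_j$ acting as $y_j$. This is an exact equivalence from $\D_W$-modules to $D_m$-modules.

\begin{lemma}\label{lem:formula}
Let $Z$ be $\A^n$ or $\G^n$, with coordinates $x_1,\ldots,x_n$. Let $f=(f_1,\ldots,f_m):Z\to W$ be a morphism and put $F=\sum_j\lambda_jf_j$. For every $\D_Z$-module $N$ we have $H^qf_+N=0$ for $q>0$ and, functorially in $N$,
\[
  \FT(H^0f_+N)\cong N[\lambda]\Big/\sum_{i=1}^n\Bigl(\partial_{x_i}+\frac{\partial F}{\partial x_i}\Bigr)N[\lambda].
\]
Here $N[\lambda]=N\otimes_\C\C[\lambda_1,\ldots,\lambda_m]$, and $\partial_j$ acts as $\partial/\partial\lambda_j+f_j$.
\end{lemma}

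\begin{proof}
Factor $f$ as its graph embedding followed by the projection $Z\times W\to W$, and use the formulas of \cite[\S1.5]{HTT}. The direct image of $N$ under the graph embedding is $N[\partial_y]\delta$, where $y_j\delta=f_j\delta$ and $\partial_{x_i}\delta=-\sum_j(\partial f_j/\partial x_i)\partial_{y_j}\delta$. Setting $\lambda_j=-\partial_{y_j}$ turns it into $N[\lambda]$, with $y_j$ acting as $\partial/\partial\lambda_j+f_j$ and $\partial_{x_i}$ acting as $\partial_{x_i}+\partial F/\partial x_i$. Since $Z$ is affine, the direct image under the projection is the Koszul complex of these last $n$ operators, placed in degrees $-n,\ldots,0$.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $f:\A^n\to W$ be finite. Then $f_+$ is an exact functor from holonomic modules to holonomic modules, and $f_+\OO_{\A^n}$ is isomorphic to its dual.
\end{lemma}

\begin{proof}
Let $N$ be holonomic and $q>0$. Lemma~\ref{lem:formula} gives $H^qf_+N=0$. Since $f$ is proper, (D2) and the same lemma give $\DD H^{-q}f_+N\cong H^qf_+\DD N=0$. Thus $f_+N$ lies in degree zero, and exactness follows from the long exact sequence. Finally, $\DD f_+\OO\cong f_+\DD\OO\cong f_+\OO$.
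\end{proof}

\subsection{GKZ systems and Kummer modules}\label{sec:gkz}

Fix integers $m\geq n\geq2$ and $d\geq2$. Let $A=(a_{ij})$ be an $n\times m$ matrix of nonnegative integers whose columns $\ba_j$ each have sum $d$. We assume that $\ba_i=d\bm e_i$ for $i\leq n$, where $\bm e_1,\ldots,\bm e_n$ is the standard basis of $\Z^n$. We write $\Z A$ and $\Z_{\geq0}A$ for the group and the monoid generated by the columns, and $\og$ for the coset $\bg+\Z A$. Inequalities between vectors are meant coordinatewise.

\begin{definition}
Put $E_i=\sum_ja_{ij}\lambda_j\partial_j$. For $\bm\beta\in\C^n$, the GKZ system $M_A(\bm\beta)$ is the quotient of $D_m$ by the left ideal generated by the $E_i-\beta_i$ and by all $\partial^{\bu}-\partial^{\bm v}$ with $\bu,\bm v\in\Z_{\geq0}^m$ and $A\bu=A\bm v$.
\end{definition}

In $D_m$ we have
\begin{equation}\label{eq:commute}
  (E_i-\beta_i)\,\partial^{\bu}=\partial^{\bu}\,\bigl(E_i-\beta_i-(A\bu)_i\bigr).
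\end{equation}
Hence right multiplication by $\partial^{\bu}$ induces a homomorphism $M_A(\bm\beta)\to M_A(\bm\beta+A\bu)$, called a contiguity operator.

The Kummer module with parameter $\bm\beta\in\C^n$ is
\[
  \K_{\bm\beta}=\D_{\G^n}\Big/\sum_{i=1}^n\D_{\G^n}(t_i\partial_{t_i}-\beta_i)=\C[t_1^{\pm1},\ldots,t_n^{\pm1}]\,t^{\bm\beta}.
\]
It is a connection of rank one, hence simple. Fix any $T\in\mathrm{GL}_n(\Q)$ with $T(\Z A)=\Z^n$, and put
\[
  \phi:\G^n\longrightarrow W,\quad t\longmapsto(t^{T\ba_1},\ldots,t^{T\ba_m}),\qquad B=\{y_1\cdots y_m=0\}\subset W.
\]
The map $\phi$ is denoted by $\phi^{\widetilde A}$ in \cite{N}, where $\widetilde A=TA$. The vectors $T\ba_j$ generate $\Z^n$, so $\phi$ is a closed immersion into $W\setminus B$. Thus (D3) applies to $\phi$ and $\K_{\bm\beta}$. Moreover, each $y_j$ acts bijectively on $\phi_+\K_{\bm\beta}$, because this module is a direct image from $W\setminus B$.

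\section{The Gauss--Manin Connection of the Fermat Deformation}

\subsection{Dwork cohomology on affine space and on the torus}

Let $F_A$ be as in \eqref{eq:family} and put $\nabla_i=\partial/\partial X_i+\partial F_A/\partial X_i$. Using polynomials and Laurent polynomials in $X=(X_1,\ldots,X_n)$ respectively, define
\[
  P=\C[\lambda][X]\Big/\sum_{i=1}^n\nabla_i\,\C[\lambda][X],\qquad
  L=\C[\lambda][X^{\pm1}]\Big/\sum_{i=1}^n\nabla_i\,\C[\lambda][X^{\pm1}].
\]
These are $D_m$-modules, with $\partial_j$ acting as $\partial/\partial\lambda_j+X^{\ba_j}$. Let $\rho:P\to L$ be the natural map.

Write $\eta_{\bn}\in L$ for the class of $X^{\bn-\one}$. Then $\partial_j\eta_{\bn}=\eta_{\bn+\ba_j}$. Computing $\nabla_i(X_iX^{\bn-\one})$ shows that $L$ is the $\C[\lambda]$-module with generators $\eta_{\bn}$ $(\bn\in\Z^n)$ and relations
\begin{equation}\label{eq:relL}
  \nu_i\eta_{\bn}+\sum_{j=1}^ma_{ij}\lambda_j\eta_{\bn+\ba_j}=0\qquad(1\leq i\leq n,\ \bn\in\Z^n).
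\end{equation}
For $\bn\geq\one$, write $\omega_{\bn}\in P$ for the class of $X^{\bn-\one}$. In the same way, $\partial_j\omega_{\bn}=\omega_{\bn+\ba_j}$, and $P$ has generators $\omega_{\bn}$ $(\bn\geq\one)$ and relations
\begin{equation}\label{eq:relP}
  \nu_i\omega_{\bn}+\sum_{j=1}^ma_{ij}\lambda_j\omega_{\bn+\ba_j}=0\qquad(1\leq i\leq n,\ \bn+\bm e_i\geq\one).
\end{equation}
Terms with coefficient zero are omitted in \eqref{eq:relP}, and all the remaining indices are $\geq\one$.

Each relation involves a single coset of $\Z A$. So we have decompositions of $D_m$-modules
\[
  P=\bigoplus_{\og\in\Z^n/\Z A}P_{\og},\qquad L=\bigoplus_{\og\in\Z^n/\Z A}L_{\og},
\]
where the summand with index $\og$ is spanned by the generators with $\bn\in\og$. The map $\rho$ respects these decompositions.

\begin{lemma}\label{lem:torus}
For every $\bg\in\Z^n$ we have $L_{\og}\cong\FT(\phi_+\K_{T\bg-\one})$.
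\end{lemma}

\begin{proof}
The elements $t^{T\bn-\one}$ with $\bn\in\og$ form a basis of $\K_{T\bg-\one}$. By Lemma~\ref{lem:formula} and the computation above, $\FT(\phi_+\K_{T\bg-\one})$ is generated over $\C[\lambda]$ by their classes $\tau_{\bn}$, subject to the relations
\[
  (T\bn)_i\,\tau_{\bn}+\sum_{j=1}^m(T\ba_j)_i\,\lambda_j\tau_{\bn+\ba_j}=0\qquad(1\leq i\leq n,\ \bn\in\og),
\]
and $\partial_j\tau_{\bn}=\tau_{\bn+\ba_j}$. For each $\bn$, these $n$ relations arise from the $n$ relations \eqref{eq:relL} by applying the invertible matrix $T$. Hence $\eta_{\bn}\mapsto\tau_{\bn}$ is an isomorphism.
\end{proof}

We now recall the geometric meaning of $P$. Let $U\subset S$ be the largest open set over which the family \eqref{eq:family} is smooth. The primitive part $H^{n-2}_{\dR}(Y_U/U)^{\prim}$ is the kernel of the Gysin map to $H^n_{\dR}(\mathbb{P}^{n-1}_U/U)$. It is a $\D_U$-module through the Gauss--Manin connection. Put $H_{n,d}=\{\bg\in\Z^n\mid\sum_i\gamma_i\equiv0\bmod d\}$.

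\begin{theorem}[{\cite[Theorem~0.4 and Proposition~1.4]{DMSS}}]\label{thm:DMSS}
There is a canonical isomorphism of $\D_U$-modules
\[
  H^{n-2}_{\dR}(Y_U/U)^{\prim}\cong H^n\bigl(\Omega^\bullet(\A^n_S/S)^{(d)},\ \mathrm d+\mathrm dF_A\wedge\bigr)\big|_U.
\]
Here $\Omega^\bullet(\A^n_S/S)^{(d)}$ is spanned by the relative polynomial forms of degree divisible by $d$, with $\deg X_i=\deg\mathrm dX_i=1$.
\end{theorem}

Dividing by $\mathrm dX_1\wedge\cdots\wedge\mathrm dX_n$ identifies the Dwork cohomology on the right with the sum of the $P_{\og}$ for $\og\in H_{n,d}/\Z A$. The finite group
\[
  \Gamma_A=\{\zeta\in(\C^\times)^n\mid\zeta^{\ba_j}=1\text{ for all }j\}
\]
has character group $\Z^n/\Z A$ and acts on both sides by the substitution $X_i\mapsto\zeta_iX_i$. The isomorphism, being canonical, is equivariant, and $\zeta$ multiplies $\omega_{\bn}$ by $\zeta^{\bn}$. The eigenspace of the character $\zeta\mapsto\zeta^{\bg}$ is therefore
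\begin{equation}\label{eq:comparison}
  H^{n-2}_{\dR}(Y_U/U)^{\prim}_{\og}\cong P_{\og}|_U\qquad(\bg\in H_{n,d}).
\end{equation}

\subsection{Main Theorem}

\begin{theorem}\label{thm:main}
The map $\rho$ is injective, and for every $\bg\in\Z^n$ it induces an isomorphism of $D_m$-modules
\[
  P_{\og}\cong\FT(\phi_{!+}\K_{T\bg-\one}).
\]
Consequently, for every $\bg\in H_{n,d}$,
\[
  H^{n-2}_{\dR}(Y_U/U)^{\prim}_{\og}\cong\FT(\phi_{!+}\K_{T\bg-\one})|_U.
\]
\end{theorem}

\begin{proof}
The morphism $\psi:\A^n\to W$, $X\mapsto(X^{\ba_1},\ldots,X^{\ba_m})$, is finite because $X_1^d,\ldots,X_n^d$ are among its components. Put $\check P=\psi_+\C[X]$ and $\check L=\psi_+\C[X^{\pm1}]$. By Lemma~\ref{lem:finite} we have an exact sequence of holonomic modules
\begin{equation}\label{eq:exact}
  0\longrightarrow\check P\longrightarrow\check L\longrightarrow\psi_+\bigl(\C[X^{\pm1}]/\C[X]\bigr)\longrightarrow0.
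\end{equation}
By Lemma~\ref{lem:formula}, the Fourier transform of the first map is $\rho$. So $\rho$ is injective. The decompositions of $P$ and $L$ give decompositions of $\check P$ and $\check L$, and by Lemma~\ref{lem:torus}
\[
  \check P_{\og}\subset\check L_{\og}=\phi_+\K_{T\bg-\one}.
\]

Each $y_j$ acts bijectively on $\check L$, so $\check P$ has no nonzero submodule supported in $B$. By Lemma~\ref{lem:finite}, $\check P$ is self-dual. By (D1), it therefore has no nonzero quotient supported in $B$.

The last term of \eqref{eq:exact} is supported in $\psi(\{X_1\cdots X_n=0\})\subset B$, whereas $\phi_+\K_{T\bg-\one}$ is not supported in $B$. Hence $\check P_{\og}\neq0$. Being holonomic, $\check P_{\og}$ contains a simple submodule, which must be $\phi_{!+}\K_{T\bg-\one}$ by (D3). Again by (D3), the module $\check P_{\og}/\phi_{!+}\K_{T\bg-\one}$ is supported in $B$. It is a quotient of $\check P$, so it is zero.

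Thus $\check P_{\og}=\phi_{!+}\K_{T\bg-\one}$. Applying $\FT$ gives the first isomorphism, and \eqref{eq:comparison} gives the second.
\end{proof}

\begin{corollary}\label{cor:simple}
Every $P_{\og}$ is a simple $D_m$-module. Every nonzero $H^{n-2}_{\dR}(Y_U/U)^{\prim}_{\og}$ is a simple $\D_U$-module.
\end{corollary}

\begin{proof}
The first claim follows from (D3), since $\FT$ is an equivalence. The restriction of a simple $\D$-module to an open set is simple or zero.
\end{proof}

\begin{remark}
The injectivity of $\rho$ on $P_{\og}|_U$ for $\bg\in H_{n,d}$ takes the place of the rank estimate of \cite[\S4]{N}. It can also be checked by hand, without duality, at the Fermat point $p=(1,\ldots,1,0,\ldots,0)\in U$. (Specialization to this point is used in \cite[Lemma~3.1]{K09} and \cite[\S3.2]{AM} to find ranks and bases.) The fibre of $\rho$ at $p$ is the $n$-th tensor power of
\[
  \C[x]/\nabla\C[x]\longrightarrow\C[x^{\pm1}]/\nabla\C[x^{\pm1}],\qquad\nabla=\partial_x+d\,x^{d-1}.
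\]
This map is injective, because $\nabla$ raises the order of a pole at $0$. By \eqref{eq:comparison}, $P_{\og}|_U$ is a vector bundle with connection, so the kernel of $\rho$ on it is a subbundle. Its fibre at $p$ is zero and $U$ is connected, so the kernel is zero.
\end{remark}

\section{The Image of the Contiguity Operator}

\begin{theorem}\label{thm:contiguity}
Let $\bg\in\Z^n$, and let $k$ be an integer such that
\begin{equation}\label{eq:bound}
  kd>|\gamma_i|+(d-1)\sum_{j>n}a_{ij}\qquad(i=1,\ldots,n).
\end{equation}
Then
\[
  \operatorname{Im}\Bigl(M_A(-\bg-kd\one)\xrightarrow{\cdot(\partial_1\cdots\partial_n)^{2k}}M_A(-\bg+kd\one)\Bigr)\cong P_{\og}\cong\FT(\phi_{!+}\K_{T\bg-\one}).
\]
If $\bg\in H_{n,d}$, the restriction of this image to $U$ is isomorphic to $H^{n-2}_{\dR}(Y_U/U)^{\prim}_{\og}$.
\end{theorem}

\begin{proof}
Put $\bm\alpha=\bg-kd\one$ and $\bm\beta=\bg+kd\one$. Both lie in $\og$, and $\bm\beta\geq\one$.

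We first check that every $\bn\in\og$ with $\bn\geq0$ lies in $\bm\alpha+\Z_{\geq0}A$. The argument is the division with remainder used in \cite[Lemma~3.5]{N}. Since $d\ba_j\in d\Z^n$, we can write
\[
  \bn-\bg=d\bm q+\sum_{j>n}r_j\ba_j\qquad(\bm q\in\Z^n,\ r_j\in\{0,\ldots,d-1\}).
\]
From $\nu_i\geq0$ and \eqref{eq:bound} we get $q_i+k>0$. Hence $\bn-\bm\alpha=\sum_{i\leq n}(q_i+k)\ba_i+\sum_{j>n}r_j\ba_j$ lies in $\Z_{\geq0}A$.

For $\bn=\bm\alpha+A\bu$ with $\bu\in\Z_{\geq0}^m$, let $\mu_{\bn}$ be the class of $\partial^{\bu}$ in $M_A(-\bm\alpha)$. It does not depend on the choice of $\bu$, and $\partial_j\mu_{\bn}=\mu_{\bn+\ba_j}$. By \eqref{eq:commute},
\[
  \nu_i\mu_{\bn}+\sum_ja_{ij}\lambda_j\mu_{\bn+\ba_j}=(E_i+\nu_i)\mu_{\bn}=\partial^{\bu}(E_i+\alpha_i)\mu_{\bm\alpha}=0.
\]
This holds in particular for all $\bn\in\og$ with $\bn\geq0$, so the $\mu_{\bn}$ satisfy all the relations \eqref{eq:relP} of $P_{\og}$. On the other hand, $\eta_{\bm\alpha}$ is annihilated by the defining operators of $M_A(-\bm\alpha)$, by \eqref{eq:relL} and the formula $\partial^{\bu}\eta_{\bm\alpha}=\eta_{\bm\alpha+A\bu}$. We obtain homomorphisms of $D_m$-modules
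\[
  P_{\og}\xrightarrow{\ g\ }M_A(-\bm\alpha)\longrightarrow L_{\og},\qquad\omega_{\bn}\longmapsto\mu_{\bn}\longmapsto\eta_{\bn}.
\]
Their composite is $\rho$, so $g$ is injective by Theorem~\ref{thm:main}.

By Lemma~\ref{lem:torus}, $L_{\og}$ is nonzero and each $\partial_j$ acts bijectively on it. If $\eta_{\bm\beta}$ were zero, then every $\eta_{\bn}$ with $\bn\in\og$ would be zero, which is impossible. Hence $\omega_{\bm\beta}\neq0$, and $\omega_{\bm\beta}$ generates the simple module $P_{\og}$. Thus $g$ maps $P_{\og}$ isomorphically onto $D_m\mu_{\bm\beta}$. This is the image of the contiguity operator, because $\mu_{\bm\beta}$ is the class of $(\partial_1\cdots\partial_n)^{2k}$. The remaining assertions follow from Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
In \cite[Proposition~3.8]{N}, the image is identified with $\FT(\phi_{!+}\K_{T\bg-\one})$ for all $\bg\in\Q^n$ and $k\gg0$. This also follows from Theorem~\ref{thm:contiguity}. Choose a positive integer $\ell$ with $\ell\bg\in\Z^n$, and replace $(A,d,T,\bg)$ by $(\ell A,\ell d,\ell^{-1}T,\ell\bg)$. The two GKZ systems, the map $\phi$ and the Kummer module do not change.
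\end{remark}

\begin{example}
For the cubics of the introduction, take $\bg=(1,1,1)$ and $\omega=\omega_{(1,1,1)}$. The relations \eqref{eq:relP} with $\bn=(1,1,1)$ are the Euler equations $(3\lambda_i\partial_i+\lambda_4\partial_4+1)\omega=0$. The relation with $i=1$ and $\bn=(0,3,3)$ is $(3\lambda_1\partial_4^2+\lambda_4\partial_2\partial_3)\omega=0$. Multiplying it by $9\lambda_2\lambda_3$ and using the Euler equations gives
\[
  \bigl(27\lambda_1\lambda_2\lambda_3\,\partial_4^2+\lambda_4(\lambda_4\partial_4+1)^2\bigr)\omega=0.
\]
On the line $(1,1,1,\lambda)$ this is $(\lambda^3+27)f''+3\lambda^2f'+\lambda f=0$, the second-order Picard--Fuchs equation of the Hesse pencil.
\end{example}

\end{document}
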